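# An obstruction to Anosov models of ergodic systems in class $C^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that finite positive entropy does not suffice for an ergodic system to be modelled by an area-preserving $C^1$ Anosov diffeomorphism of the two-torus. There are $K$-automorphisms of every finite positive entropy which are not even factors of such a map. No modulus of continuity is assumed for the derivative. The examples are built by cutting and stacking, and the obstruction is a bound on the information shared by past and future blocks of an orbit.

## 1. Introduction

The smooth realization problem asks which ergodic automorphisms are isomorphic to volume-preserving diffeomorphisms of compact manifolds (see [KT]). Finite entropy is necessary already in class $C^1$. It was recently shown not to be sufficient in class $C^\infty$ [O], by an argument that uses bounds on second derivatives. Here we consider class $C^1$, and answer the question negatively for Anosov diffeomorphisms in dimension two.

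### 1.1. Statement of results

By an *area* on $\mathbb T^2$ we mean a probability measure whose density is bounded away from $0$ and $\infty$. This includes Lebesgue measure and all normalized continuous area forms.

**Theorem 1.1.** *For every $0<h<\infty$ there is a $K$-automorphism of entropy $h$ which is not a factor of any system $(f,\nu)$, where $f$ is a $C^1$ Anosov diffeomorphism of $\mathbb T^2$ and $\nu$ is an $f$-invariant area. In particular, it is isomorphic to no such system.*

We do not assume that $(f,\nu)$ is ergodic. The theorem follows from a stronger one, in which time changes are allowed.

**Theorem 1.2.** *There is an ergodic automorphism $Z$ of zero entropy with the following property. For every $(f,\nu)$ as above and every set $A$ of positive measure, $Z$ is not a factor of the first return map $f_A$.*

Both rest on Theorem 5.1, which can be summarized as follows.

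**Informal version of Theorem 5.1.** *Cut an orbit segment into $L$ past blocks and $L$ future blocks. There is a matching of past blocks with future blocks, depending only on an accuracy and on coarse bounds for $(f,\nu)$, such that most matched blocks share little information once the itinerary between them is known.*

### 1.2. Related work

A $C^2$ Anosov diffeomorphism preserving an area is Bernoulli [B]. In class $C^1$ the distortion estimates behind this fail, and the invariant foliations need not be absolutely continuous [RY]. We know of no earlier example of an ergodic system of finite positive entropy which is excluded in class $C^1$.

Neighbouring problems have flexible answers. If singular measures are allowed, hyperbolic automorphisms of $\mathbb T^2$ model all ergodic systems of finite entropy [LT]. Lebesgue-preserving $C^1$ expanding maps can be non-ergodic [Q]. Every ergodic system of zero entropy is a factor of a process whose transition probabilities depend continuously on the past [KKW]. Theorem 1.2 shows that this last statement has no analogue for area-preserving Anosov maps of $\mathbb T^2$.

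The closest work is [O]. As there, our words satisfy bilinear constraints over a finite field, and the contradiction comes from adding up an information cost over many scales. The analytic input in [O] is a switching theorem for orbit halves, which we cannot use in class $C^1$. We replace it by quantitative differentiation [D, JSW] and a self-similar matching. The matching is in the spirit of Besicovitch's Venetian blinds, and the search for a scale at which little changes recalls [BK]. Lemma 4.1 is a form of the gap between mutual and common information [GK, W], proved with the inner product estimate of [CG]. We separate words in Feldman's $\bar f$ sense [Fe].

### 1.3. Questions

Our method does not settle the $C^1$ realization problem for general diffeomorphisms.

- Do the automorphisms of Theorem 1.1 have area-preserving $C^1$ models which are not Anosov?
- Does Theorem 1.1 hold for Anosov diffeomorphisms in higher dimensions?
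- Does a generic automorphism have the property in Theorem 1.2?

### 1.4. Organization

Section 2 explains the mechanism in an example. Section 3 relates the measure of a Markov cylinder to its shape. Section 4 introduces two cutting and stacking operations. In Section 5 we state the criterion, derive Theorems 1.1 and 1.2 from it, and then prove it. Logarithms are to base $2$, and $\mathrm H$ and $\mathrm I$ denote entropy and mutual information.

## 2. Example: palindromes

This section is only motivation. Let $\Phi(p,q)$ be the information in the last $p$ and the next $q$ blocks of an itinerary. Suppose that for each $p\le K$ the $p$-th past block shares $\gamma$ bits with the $p$-th future block, as in a palindrome. Then
$$\Phi(K,0)+\Phi(0,K)-\Phi(0,0)-\Phi(K,K)=K\gamma .$$
If the two arms carry equal information, $\Phi(K,0)$ exceeds the mean of $\Phi(0,0)$ and $\Phi(K,K)$ by $K\gamma/2$.

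The geometry predicts something else. A cylinder is a rectangle, and at some time it is nearly a square. Suppose the symmetric cylinders are square at a common time. At that time the cylinder $(K,0)$ has sides $2^{-\Phi(K,K)/2}$ and $2^{-\Phi(0,0)/2}$. If $f$ is nearly affine on the scales of this cylinder until it too becomes square, the product of its sides does not change. Then $\Phi(K,0)$ equals the mean.

So a palindrome forces either unequal arms or a definite amount of non-affine behaviour. We rule out the first alternative by using palindromes whose arms are read at many relative speeds. We rule out the second by nesting them many times, since the total amount of non-affine behaviour is bounded.

## 3. Anosov diffeomorphisms

Fix a $C^1$ Anosov diffeomorphism $f$ of $\mathbb T^2$ and an invariant area $\nu$ with density $\rho$. We lift both to the plane when convenient. In this section constants depend on $(f,\nu)$ and on the Markov partition chosen below.

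### 3.1. Exceptional scales

Let $\varphi\ge0$ be smooth, supported in the unit disc, and of integral one. For $k\ge0$ and an invertible matrix $S$ put
$$g_k(y)=\int Df(y+2^{-k}v)\varphi(v)\,dv,\qquad \rho^S_k(y)=\int\rho(y+2^{-k}Sv)\varphi(v)\,dv,$$
and let $\rho_k=\rho_k^{\mathrm{Id}}$.

We use the jump inequality [JSW, Theorem 1.1]. Let $N_\eta(y)$ be the supremum of the $N$ for which there are $j_0<\dots<j_N$ with $\|g_{j_{i+1}}(y)-g_{j_i}(y)\|>\eta$ for all $i<N$. Then
$$\int_{\mathbb T^2} N_\eta(y)\,dy\le C\eta^{-2}\|Df\|_2^2. \tag{1}$$
The theorem is stated in Euclidean space. To obtain (1), apply it to the entries of $Df$ cut off to a large square.

**Lemma 3.1.** *For all small $\eta>0$ there are sets of integers $\mathcal J_\eta(y)$, measurable in $y$, with $\int\#\mathcal J_\eta\,d\nu\le C\eta^{-6}$ and the following property. If $j,k$ lie in an interval of nonnegative integers disjoint from $\mathcal J_\eta(y)$, then*
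$$|f(y+v)-f(y)-g_k(y)v|\le C\eta2^{-j}\quad\text{for } |v|\le2^{1-j}, \tag{2}$$
$$|\det g_k(y)|=\rho_k(y)/\rho_k(fy)+O(\eta). \tag{3}$$

*Proof.* Let $\lambda\ge1$ bound $\|Df^{\pm1}\|$, and put
$$D_{k,v}(y)=2^k\big(f(y+2^{-k}v)-f(y)\big)-g_k(y)v,\qquad |v|\le2\lambda^2 .$$
Fix an $\eta$-net of these $v$, of size $O(\eta^{-2})$. Fix also an $\eta$-net of the matrices with $\|S^{\pm1}\|\le2\lambda$, of size $O(\eta^{-4})$. Let $\mathcal J_\eta(y)$ consist of:

1. the integers $j_i$, where $j_0=0$ and $j_{i+1}$ is the first $j>j_i$ with $\|g_j(y)-g_{j_i}(y)\|>\eta$;
2. the $k$ with $|D_{k,v}(y)|>\eta$ for some $v$ in the first net;
3. the $k$ with $|\rho_k^S(fy)-\rho_k(fy)|>\eta$ for some $S$ in the second net.

Write $f$ as a linear map plus a periodic map $f_0$. The linear part cancels in $D_{k,v}$, whose $n$-th Fourier coefficient is at most $C|n||\hat f_0(n)|\min(2^{-k}|n|,2^k/|n|)$. Plancherel's theorem gives $\sum_k\|D_{k,v}\|_2^2\le C$. In the same way $\sum_k\|\rho^S_k-\rho_k\|_2^2\le C$. The bound on $\int\#\mathcal J_\eta\,d\nu$ follows from (1) and Chebyshev's inequality.

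Since $D_{k,v}$ is $2\lambda$-Lipschitz in $v$, we have $|D_{k,v}(y)|\le C\eta$ for all $|v|\le2\lambda^2$ when $k\notin\mathcal J_\eta(y)$. For $j,k$ as in the statement we also have $\|g_j(y)-g_k(y)\|\le2\eta$. This proves (2).

For small $\eta$ it also follows that $\|g_k(y)^{\pm1}\|\le2\lambda$. Choose $S$ in the net within $\eta$ of $g_k(y)$, and let $\psi(z)=\varphi(2^kS^{-1}(z-fy))$. Then $\int\psi\rho=4^{-k}|\det S|\,\rho_k^S(fy)$. On the other hand, $\psi(f(y+2^{-k}v))$ vanishes for $|v|>2\lambda^2$ and equals $\varphi(v)+O(\eta)$ otherwise. Hence $\int(\psi\circ f)\rho=4^{-k}(\rho_k(y)+O(\eta))$. The two integrals agree by invariance, which gives (3). ∎

### 3.2. The shape of a cylinder

Choose a Riemannian metric, at least as large as the Euclidean one, in which $Df$ strictly expands $E^u$ and strictly contracts $E^s$. The map $f$ is topologically conjugate to a linear automorphism [Ma]. So it has Markov partitions of arbitrarily small diameter whose elements are rectangles bounded by stable and unstable arcs [AW]. Fix a sufficiently fine one, $\mathcal Q$. Let $W^s(y)$ and $W^u(y)$ be the arcs through $y$ that cross its rectangle.

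We consider only points $x$ whose orbits avoid the boundaries of the rectangles; these have full measure. Suppressing $x$ from the notation, define
$$s(a,t)=-\log\operatorname{length}f^{t-a}W^s(f^ax),\qquad u(t,b)=-\log\operatorname{length}f^{t-b}W^u(f^bx)$$
for integers $a,b,t$. For $a\le b$, the *cylinder* $[a,b]$ is the set of points with the same $\mathcal Q$-itinerary as $x$ at times $a,\dots,b$. Put
$$F(a,b)=-\log\nu([a,b]),\qquad \tau(a,b)=\min\{t: s(a,t)\ge u(t,b)\}.$$
Thus $\tau(a,b)$ is the time at which the cylinder is square.

**Proposition 3.2.** *There are a constant $\Lambda\ge1$ and sets $\mathcal J_\eta(y)$, $0<\eta<1$, with $\int\#\mathcal J_\eta\,d\nu\le\Lambda\eta^{-6}$, such that the following hold for all $x$ and $a\le b$. Write $\tau=\tau(a,b)$.*

**(G1)** *The function $s$ is nonincreasing in $a$, and $u$ is nondecreasing in $b$. Both $s(a,t+1)-s(a,t)$ and $u(t,b)-u(t+1,b)$ lie in $[1/\Lambda,\Lambda]$. In particular $\tau$ is nondecreasing in $a$ and in $b$.*

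**(G2)** *We have $a-\Lambda\le\tau\le b+\Lambda$. Both $2s(a,\tau)$ and $2u(\tau,b)$ are within $\Lambda$ of $F(a,b)$.*

**(G3)** *Call $t$ exceptional for $[a,b]$ if $\mathcal J_\eta(f^tx)$ has an element strictly between $s(a,t)$ and $u(t,b)$. If $e$ is the number of exceptional times in the closed interval between an integer $t_*$ and $\tau$, then*
$$|F(a,b)-s(a,t_*)-u(t_*,b)|\le\Lambda\big(1+\eta|t_*-\tau|+e\big).$$

*Proof.* (G1) follows from the Markov property and the choice of metric.

Since $s(a,a)$ and $u(b,b)$ are bounded, (G1) gives the bounds on $\tau$, and gives $a\le\tau\le b$ when $b-a$ is large. When $b-a$ is bounded, so are the remaining quantities in (G2). Assume therefore that $a\le\tau\le b$.

Up to a null set, $f^\tau[a,b]$ is the local product of the two arcs defining $s(a,\tau)$ and $u(\tau,b)$. The ratio of their lengths is bounded independently of $\mathcal Q$. As $\mathcal Q$ is fine, the continuous line fields $E^s,E^u$ are nearly constant near this rectangle. So the rectangle contains, and is contained in, a parallelogram whose sides are comparable to these arcs and whose angles are bounded below. Since $\rho^{\pm1}$ are bounded, (G2) follows.

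For $\eta$ bounded below, (G3) follows from (G1) and (G2), with empty sets $\mathcal J_\eta$. For small $\eta$, take the sets of Lemma 3.1 and add to each a fixed large integer $k_0$. Let $k$ be an integer nearest to $F(a,b)/2$. If $|t-\tau|$ exceeds a suitable constant, then $k$ lies strictly between $s(a,t)$ and $u(t,b)$, and the larger of these exceeds $k_0$. Call such a $t$ *regular* if it is not exceptional. At a regular time both numbers are at least $k_0$.

Let $\zeta_t,\xi_t$ be the chords of the two arcs at time $t$. If $t$ or $t-1$ is regular, both arcs are short and nearly straight, so
$$-\log|\zeta_t\wedge\xi_t|=s(a,t)+u(t,b)+O(1).$$
Let $t$ be regular and $y=f^tx$. Apply (2) to the endpoints of each arc, using the extreme integers $j$ of the open interval between $s(a,t)$ and $u(t,b)$. This gives $\xi_{t+1}=g_k(y)\xi_t+O(\eta|\xi_t|)$, and likewise for $\zeta_t$. By (3), the quantity
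$$\log\big(\rho_k(f^tx)\,|\zeta_t\wedge\xi_t|\big)$$
changes by $O(\eta)$ from $t$ to $t+1$.

Hence $s(a,t)+u(t,b)$ changes by $O(1+\eta m)$ along a run of $m$ regular times. There are at most $e+O(1)$ other times between $t_*$ and $\tau$, and each contributes $O(1)$ by (G1). Together with (G2), this proves (G3). ∎

The proposition remains true when $\Lambda$ is increased.

## 4. Cutting and stacking

### 4.1. Stacks

A *stack* $\mathcal U$ is a finite set of words of a common length $N$. Its *rate* is $N^{-1}\log|\mathcal U|$. A stack $\mathcal U'\subset\mathcal U^n$ is *built from* $\mathcal U$ if every coordinate of a uniformly chosen element of $\mathcal U'$ is uniform on $\mathcal U$.

Take a sequence of stacks, each built from the previous one, with lengths tending to infinity. It defines an automorphism of $[0,1]$ by cutting and stacking without spacers (see [AOW]). A stack of length $N$ is represented by $|\mathcal U|$ columns of equal width and height $N$, which fill $[0,1]$ and whose levels are labelled by the letters of the words. The levels of all the stacks generate the Borel sets modulo null sets. We shall build stacks in two ways.

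### 4.2. Pairing

Suppose $|\mathcal U|=2^{Jd}$. Identify $\mathcal U$ with $\mathbb F^{J-1}\times\mathbb F$, where $\mathbb F$ is the field with $2^d$ elements. Write $(v,z)\sim(v',z')$ if $z+z'=\langle v,v'\rangle$.

For a permutation $\pi$ of $\{0,\dots,L-1\}$, the *$(J,\pi)$-pairing* of $\mathcal U$ is
$$\mathcal U'=\{(U_0,\dots,U_{2L-1}) : U_{L-1-p}\sim U_{L+\pi(p)}\text{ for all }p\}.$$
It is built from $\mathcal U$ and has $2^{L(2J-1)d}$ elements. So pairing multiplies the rate by $1-1/(2J)$.

Two paired words share only $d$ bits, but it takes much more than $d$ bits of conditioning to make them nearly independent.

**Lemma 4.1.** *Let $J\ge6$ and $d\ge24$. Let $(U,\tilde U)$ be uniform on the relation $\sim$. Let $Y,\tilde Y,W$ be discrete random variables of finite entropy on the same space, and put*
$$\iota=\log\frac{P(Y,\tilde Y\mid W)}{P(Y\mid W)\,P(\tilde Y\mid W)}.$$
*If $P(\iota>d/4)\le1/3$, then at least one of the following holds:*

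*(a) $\mathrm H(U\mid Y,W)+\mathrm H(\tilde U\mid\tilde Y,W)-\mathrm H(U,\tilde U\mid Y,\tilde Y,W)\ge d/24$;*

*(b) $\mathrm I(U;W)+\mathrm I(\tilde U;W)\ge Jd/32$.*

*Proof.* We use twice that the negative part of a log-likelihood ratio $\log(P/P^*)$ has $P$-expectation at most $1$. Suppose (b) fails.

Call $U$ *light* if $P(U\mid W)\le2^{-3Jd/4}$, and likewise $\tilde U$. The log-likelihood ratio $\log(2^{Jd}P(U\mid W))$ has mean $\mathrm I(U;W)$. So $U$ fails to be light with probability at most $4(\mathrm I(U;W)+1)/(Jd)$. Hence the event $\Omega$ that both words are light and $U\sim\tilde U$ has probability at least $3/4$.

Let $P^*$ be the law under which $(U,Y)$ and $(\tilde U,\tilde Y)$ keep their joint laws with $W$ but are independent given $W$. The indicator of $\sim$ is the average of $\chi(z+z'+\langle v,v'\rangle)$ over the additive characters $\chi$ of $\mathbb F$. For $\chi\ne1$ this kernel has operator norm $2^d\cdot2^{(J-1)d/2}$. The light part of each conditional distribution has $\ell^2$-norm at most $2^{-3Jd/8}$. Therefore
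$$P^*(\Omega)\le2^{-d}+2^{d/2-Jd/4}\le2^{1-d}.$$

We have $\log(P/P^*)=\iota+\iota'$, where
$$\iota'=\log\frac{P(U,\tilde U\mid Y,\tilde Y,W)}{P(U\mid Y,W)\,P(\tilde U\mid\tilde Y,W)} .$$
Thus $P(\Omega\cap\{\iota+\iota'\le d/2\})\le2^{1-d/2}\le1/12$. It follows that $P(\iota+\iota'>d/2)\ge2/3$, and so $P(\iota'>d/4)\ge1/3$. The left side of (a) is the mean of $\iota'$, which is at least $d/12-1\ge d/24$. ∎

### 4.3. Coding

**Lemma 4.2.** *Let $\mathcal C$ be a stack whose size is a power of $2$, and let $0<\vartheta<1$. Suppose that some ordered pairs of its words are called clashing, that these include all equal pairs, and that they form a proportion at most $2^{-3/\vartheta}$ of all pairs. There is an integer $r\ge2$ such that for all large $m$, with $n=rm$, some stack $\mathcal B\subset\mathcal C^n$ of size $|\mathcal C|^m$ is built from $\mathcal C$ and satisfies:*

*(a) each word of $\mathcal C$ occurs at least $n/(2|\mathcal C|)$ times among the coordinates of each element of $\mathcal B$;*

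*(b) if $w\ne w'$ in $\mathcal B$, $i_1<\dots<i_e$, $j_1<\dots<j_e$, and all the pairs $(w_{i_l},w'_{j_l})$ clash, then $e<\vartheta n$.*

*Proof.* Identify $\mathcal C$ with a field, and let $\mathcal B$ be the image of a uniformly random affine map $\mathcal C^m\to\mathcal C^n$. For two distinct arguments, the $2n$ coordinates of their images are independent and uniform.

Some coordinate function is constant with probability at most $n|\mathcal C|^{-m}$; otherwise all coordinates are uniformly distributed. By Chernoff's bound, (a) fails with probability at most $|\mathcal C|^{m+1}\exp(-n/(8|\mathcal C|))$. Property (b) fails for some two distinct arguments with probability at most $|\mathcal C|^{2m}4^n2^{-3n}$. If it does not fail, the map is injective. For a large fixed $r$, all three bounds tend to zero as $m\to\infty$. ∎

## 5. The obstruction

We first state the criterion and apply it. Its proof is in §5.3.

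### 5.1. A criterion

Fix a point $x$, a number $\ell\ge1$, and integers $t_0<\dots<t_{2L}$. For $0\le p,q\le L$ put
$$a_p=t_{L-p},\qquad b_q=t_{L+q},\qquad \Phi(p,q)=F(a_p,b_q)/\ell .$$
The function $\Phi$ is nonnegative and nondecreasing in each variable. For a lattice rectangle $R=[p,p']\times[q,q']$ in $[0,L]^2$ let
$$\Pi(R)=\Phi(p',q)+\Phi(p,q')-\Phi(p,q)-\Phi(p',q').$$
This is additive in $R$. It is the pointwise mutual information, in units of $\ell$, between a past and a future piece of the itinerary, given the piece between them.

**Theorem 5.1.** *For every $\varepsilon>0$ and $\Lambda\ge1$ there are an integer $L$, a permutation $\pi$ of $\{0,\dots,L-1\}$, and $\eta,\theta\in(0,1)$ with the following property. Suppose Proposition 3.2 holds for $(f,\nu)$ with the constant $\Lambda$, and that $x,\ell,t_0,\dots,t_{2L}$ satisfy*

*(i) $\Phi(L,L)\le\Lambda L$;*

*(ii) $\Pi(R)\ge-\theta$ for every lattice rectangle $R$;*

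*(iii) $\sum_{\tau(a_L,b_0)\le t<\tau(a_0,b_L)}\#\mathcal J_\eta(f^tx)\le\Lambda\eta^{-6}L\ell$.*

*Then $\Pi\big([p,p+1]\times[\pi(p),\pi(p)+1]\big)\le\varepsilon$ for at least $9L/10$ values of $p$.*

The point is that $\pi$ depends on $f$ only through $\Lambda$.

### 5.2. Applications of Theorem 5.1

#### 5.2.1. The automorphism $Z$

Let $\vartheta_i=2^{-i-6}$. We construct stacks $\mathcal B_0=\mathcal C_0,\ \mathcal B_1,\dots,\mathcal C_1,\ \mathcal B_2,\dots$ in rounds. Write $N_i$ and $h_i$ for the length and rate of $\mathcal B_i$. Two words of $\mathcal C_i$ *clash* if they have a constituent $\mathcal B_i$-word in common. Let $\mathcal B_0$ be an alphabet of $2^{3/\vartheta_1}$ letters.

In round $i\ge1$, apply Lemma 4.2 to $\mathcal C_{i-1}$ and $\vartheta_i$. The integer $r$ determines $h_i$ before $m$ is chosen. Choose an integer $J\ge\max(6,i/h_i)$. Take $L,\pi,\eta,\theta$ from Theorem 5.1 with
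$$\varepsilon=h_i/(16J),\qquad\Lambda=i,$$
and put $D=(2L)^J$. Now choose $m$ to be a multiple of $J^J$, so large that the resulting stack $\mathcal B_i$ satisfies
$$h_iN_i\ge48J,\qquad\vartheta_iN_i\ge N_{i-1},\qquad D^2/|\mathcal B_i|\le2^{-3/\vartheta_{i+1}}, \tag{4}$$
$$(iL\ell)^{D+6}\,2^{-\sqrt\ell}\le\tfrac1{100}\quad\text{and}\quad\ell^{-1/2}\le\min(\theta,\varepsilon/4)\qquad\text{for all }\ell\ge N_i. \tag{5}$$

Apply the $(J,\pi)$-pairing $J$ times in succession, and call the result $\mathcal C_i$. This is possible because $J^J$ divides $\log|\mathcal B_i|$. All stacks in the round have rate at least $h_i/2$. A word of $\mathcal C_i$ has $D$ constituent $\mathcal B_i$-words, each uniformly distributed. So the last inequality in (4) allows the next round to begin.

Let $Z$ be the resulting automorphism. The entropy of $Z$ with respect to the levels of any stack is at most the rate of every later stack. Since $h_i\to0$, the entropy of $Z$ is zero.

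An invariant set $S$ has the same density in all levels of a column. For large $i$ it is therefore close both to a union $S_i$ of columns of $\mathcal C_{i-1}$ and to a union $S_i'$ of columns of $\mathcal B_i$. Lemma 4.2(a) gives $|S_i\setminus S_i'|\ge\frac12|S_i|(1-|S_i'|)$. In the limit $|S|(1-|S|)=0$, so $Z$ is ergodic.

**Lemma 5.2.** *Distinct words of $\mathcal B_i$ have no common subsequence longer than $N_i/2$.*

*Proof.* Put $c_i=3\sum_{j<i}\vartheta_j$. We show by induction that if $v,v'$ are contiguous subwords of distinct words of $\mathcal B_i$, then every common subsequence has length at most
$$c_i(|v|+|v'|)+3\vartheta_iN_i .$$
This suffices, since $2c_i+3\vartheta_i<1/2$. The case $i=0$ is clear.

View a common subsequence as an order-preserving matching of letters. Among the clashing pairs of $\mathcal C_{i-1}$-blocks that it joins, choose a maximal family with no block repeated. By Lemma 4.2(b) this family has fewer than $\vartheta_in$ members. By maximality its blocks meet every joined clashing pair. So clashing pairs account for at most $2\vartheta_iN_i$ matched letters.

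The other matched letters join $\mathcal B_{i-1}$-blocks carrying distinct words. At most $(|v|+|v'|)/N_{i-1}+3$ pairs of blocks are joined, and the letters belonging to different pairs span disjoint subwords. By induction they contribute at most
$$(c_{i-1}+3\vartheta_{i-1})(|v|+|v'|)+9\vartheta_{i-1}N_{i-1}.$$
The last term is at most $\vartheta_iN_i$ by (4). ∎

#### 5.2.2. Proof of Theorem 1.2

Suppose $Z$ is a factor of $f_A$. Constants in this proof depend on $f,\nu,\mathcal Q$ and $A$, but not on the round $i$, which will be large.

For a stack $\mathcal U$ of length $N$ in round $i$, let $E\subset A$ be the preimage of the union of its bottom levels. The sets $f_A^jE$, $0\le j<N$, partition $A$. Give $E$ the normalized restriction of $\nu$. The first return time $n(x)$ of $f$ to $E$ has mean at most $N/\nu(A)$. Let $U(x)\in\mathcal U$ be the word of the column of $x$; it is uniformly distributed.

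Define the *name* $Y(x)$ to be the $\mathcal Q$-itinerary at times $0,\dots,n(x)$, together with the durations under $f$ of the constituent $\mathcal B_i$-blocks. There are at most $D$ such blocks. Put
$$X(\mathcal U)=\mathrm H(Y)/N,\qquad V(\mathcal U)=\mathrm H(U\mid Y)/N .$$

**Step 1: the start of a round.** We claim that
$$X(\mathcal B_i)\le C,\qquad V(\mathcal B_i)/h_i\to0. \tag{6}$$
The first bound follows from $\mathrm H(Y)\le\mathbb En+(\mathbb En+1)\log|\mathcal Q|$.

For the second, let $\psi(y)$ be the letter assigned to $y\in A$ by the factor map, and a blank for $y\notin A$. Given $\delta>0$, there are $R$ and a function $\psi'$ of the itinerary at times $-R,\dots,R$ with $\nu(\psi\ne\psi')<\delta$. From $Y$ compute $\psi'(f^tx)$ for $R\le t<n(x)-R$, and delete the blanks. The result differs from $U$ by a number of insertions and deletions whose mean is at most $4R+2\delta N_i/\nu(A)$.

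By Lemma 5.2, this result determines $U$ whenever that number is less than $N_i/2$. Since $\delta$ is arbitrary, $U$ can be recovered from $Y$ with error probability tending to zero. As $h_iN_i\to\infty$, Fano's inequality gives (6).

**Step 2: applying the criterion.** Consider one pairing $\mathcal U\to\mathcal U'$ in round $i$. Let $\ell$ be the length of $\mathcal U$ and $2^{Jd}$ its size, so that $d\ge h_i\ell/(2J)\ge24$. We work on the base $E'$ of $\mathcal U'$, with its probability $P\le(2L\ell/\nu(A))\,\nu$.

Define the times $t_j$ by $f^{t_j}x=f_A^{j\ell}x$ for $0\le j\le2L$. For $j<2L$ put $U_j=U(f^{t_j}x)$ and $Y_j=Y(f^{t_j}x)$. The word and name for $\mathcal U'$ are $U'=(U_j)_j$ and $Y'=(Y_j)_j$. Let $\tilde F(p,q)$ be minus the logarithm of the $P$-probability of the observed value of $(Y_{L-p},\dots,Y_{L+q-1})$.

We claim that, with probability at least $9/10$, hypotheses (i)–(iii) hold with $\Lambda=i$ and
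$$|\tilde F(p,q)-F(a_p,b_q)|\le\sqrt\ell\quad\text{for all }p,q. \tag{7}$$

First, $t_{2L}\le CL\ell$ with probability at least $0.99$. By (G2), the times in (iii) lie in $[-C,t_{2L}+C]$. The levels of the return tower over $E'$ are disjoint, so the sum in (iii) has mean at most $CL\ell\int\#\mathcal J_\eta\,d\nu$. Hence (iii) holds with probability at least $0.99$ for large $i$.

Next, for fixed $a'\le a\le b\le b'$, summation over cylinders gives
$$\int2^{-F(a',b)-F(a,b')+F(a,b)+F(a',b')}\,d\nu\le1,\qquad\int2^{F(a,b)}\,d\nu\le|\mathcal Q|^{b-a+1}.$$
Each integrand exceeds $2^{\sqrt\ell}$ times its bound on a set of $\nu$-measure at most $2^{-\sqrt\ell}$. Discard these sets for all choices of times in $[0,CL\ell]$. On what remains, (i) and (ii) hold.

Finally, $x\mapsto f^{a_p}x$ is injective and $\nu$-preserving on $E'$. It sends the points with a given value of $(Y_{L-p},\dots,Y_{L+q-1})$ into one cylinder. So
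$$\tilde F(p,q)\ge F(a_p,b_q)-\log(2L\ell/\nu(A)).$$
There are at most $(CL\ell)^D$ lists of durations of total length at most $CL\ell$, and for each list the cylinders are disjoint. So the values with such a list and with $\tilde F(p,q)>F(a_p,b_q)+\sqrt\ell$ have total probability at most $(CL\ell)^D2^{-\sqrt\ell}$. For $p=q=0$, both terms in (7) are bounded.

By (5), the events discarded in the last two paragraphs have total probability at most $1/100$. This proves the claim.

For each $p$, write $j=L-1-p$, $k=L+\pi(p)$, and $W_p=(Y_{j+1},\dots,Y_{k-1})$. Let $\iota_p$ be the variable $\iota$ of Lemma 4.1 for $Y_j,Y_k,W_p$. It is the mixed difference of $\tilde F$ on the unit square at $(p,\pi(p))$. By Theorem 5.1 and (7), with probability at least $9/10$ we have
$$\iota_p\le\varepsilon\ell+4\sqrt\ell\le d/4$$
for at least $9L/10$ values of $p$. The average of $P(\iota_p>d/4)$ is thus at most $1/5$. So Lemma 4.1 applies to $(U_j,U_k)$ for at least $2L/5$ values of $p$.

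**Step 3: the cost of a pairing.** Write $\Delta X=X(\mathcal U)-X(\mathcal U')$ and $\Delta V=V(\mathcal U)-V(\mathcal U')$. The law of $(U,Y)$ on $E$ is the average of the laws of the $(U_j,Y_j)$. Entropy and conditional entropy are concave in the law, so
$$0\le\sum_j\mathrm H(Y_j)-\mathrm H(Y')\le2L\ell\,\Delta X,\qquad0\le\sum_j\mathrm H(U_j\mid Y_j)-\mathrm H(U'\mid Y')\le2L\ell\,\Delta V. \tag{8}$$

For the pair $(j,k)$ belonging to $p$, put
$$e_p=\mathrm H(U_j\mid Y_j)+\mathrm H(U_k\mid Y_k)-\mathrm H(U_j,U_k\mid Y')\ge0 .$$
By subadditivity and (8), $\sum_pe_p\le2L\ell\,\Delta V$. The left side of Lemma 4.1(a) is at most $e_p$.

For alternative (b), use
$$\mathrm I(U_j;W_p)\le\mathrm I(Y_j;W_p)+\mathrm H(U_j\mid Y_j)-\mathrm H(U_j\mid Y')$$
and the same inequality for $k$. They bound the left side of (b) by
$$\mathrm I\big(Y_j;(Y_l)_{l>j}\big)+\mathrm I\big(Y_k;(Y_l)_{l<k}\big)+e_p .$$
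By the chain rule and (8), the sum of these bounds over $p$ is at most $2L\ell(2\Delta X+\Delta V)$.

One of the two alternatives holds for at least $L/5$ values of $p$. Consequently
$$\Delta V\ge\frac{h_i}{480J}\qquad\text{or}\qquad2\Delta X+\Delta V\ge\frac{h_i}{640}. \tag{9}$$

**Step 4: summing over the round.** By (8), the nonnegative quantities $X$ and $V$ do not increase during the $J$ pairings. For large $i$, (6) gives $V(\mathcal B_i)\le h_i/960$. So the first alternative in (9) occurs at most $J/2$ times. The second then gives
$$2X(\mathcal B_i)+V(\mathcal B_i)\ge\frac{Jh_i}{1280}\ge\frac{i}{1280}.$$
This contradicts (6). ∎

#### 5.2.3. Proof of Theorem 1.1

Let $B$ be a Bernoulli shift of entropy $h$ on a finite alphabet. Let $c(\omega_0)\in\{0,1\}$ take both values with positive probability, and put
$$S(\omega,z)=(B\omega,Z^{c(\omega_0)}z).$$

Skew products of this kind are $K$-automorphisms [Me]; we recall the argument. Consider the process generated by $\omega_0$ and a finite partition in the $z$-coordinate. For fixed $z$, an event in its future tail is invariant under finite permutations of $\omega_0,\omega_1,\dots$. By the Hewitt–Savage law it has the form $\{z\in\Gamma\}$. Its preimage under $S$ is again a tail event, so it has the same form. This forces $\Gamma=Z^{-1}\Gamma$, and the event is trivial. Since these processes generate, $S$ is a $K$-automorphism.

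The first return map of $S$ to $\{c=1\}$ is $B_{\{c=1\}}\times Z$. Abramov's formula shows that $S$ has entropy $h$. If $S$ were a factor of $(f,\nu)$, then $Z$ would be a factor of the first return map of $f$ to the preimage of $\{c=1\}$. This contradicts Theorem 1.2. ∎

### 5.3. Proof of Theorem 5.1

We define $\pi$ by iterating one finite pattern. We then find a generation in which the information densities hardly change, and carry out the argument of §2 there.

We may assume $\varepsilon<1$. Put $\varepsilon'=\varepsilon/50$ and $\kappa=200\Lambda$. From now on $C$ depends only on $\Lambda$. Parameters are chosen in the order $n,K,\eta,\delta,G,\theta$.

**Step 1: the permutation.** By Dirichlet's approximation theorem there is $n$ such that for all $\alpha,\beta\in[\varepsilon',\kappa]$,
$$|i\alpha-j\beta|\le\varepsilon'/2\quad\text{for some integers }1\le i,j\le n. \tag{10}$$

For each pair $1\le i,j\le n$, choose a permutation of $\{0,\dots,2nK-1\}$ which sends $il$ to $jl$ for $0\le l<K$, and whose graph has no other point in $[0,nK)^2$. It exists because the unused arguments and values below $nK$ can be matched with values and arguments in the upper half. Place these $n^2$ permutations one after another along the diagonal. This gives a permutation $\sigma$ of $\{0,\dots,M-1\}$, where $M=2n^3K$.

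Let $L=M^G$, and let $\pi$ apply $\sigma$ to each digit in base $M$. Geometrically, start with $R_0=[0,L]^2$. Divide a square into $M^2$ equal squares, and call those in positions $(c,\sigma(c))$ its *children*. After $G$ generations we reach the unit squares in the statement. Choose a random chain $R_0\supset\dots\supset R_G$ by passing each time to a uniformly chosen child.

**Step 2: locating the exceptional scales.** For $R=[p,p']\times[q,q']$ let
$$R^*=\{(t,k)\in\mathbb Z^2:\ s(a_p,t)\le k<s(a_{p'},t),\ \ u(t,b_q)\le k<u(t,b_{q'}),\ \ k\in\mathcal J_\eta(f^tx)\}.$$
By (G1), $R^*$ increases with $R$, and rectangles with disjoint interiors give disjoint sets. The definition of $\tau$ shows that
$$(t,k)\in R^*\ \Longrightarrow\ \tau(a_{p'},b_q)\le t<\tau(a_p,b_{q'}). \tag{11}$$

**Step 3: a calm generation.** For a square $R$ of side $w$ with lower left corner $(p,q)$, put
$$\alpha=\frac{\Phi(p+w,q)-\Phi(p,q)}w,\quad\beta=\frac{\Phi(p,q+w)-\Phi(p,q)}w,\quad\gamma=\frac{\Pi(R)}w,\quad\mu=\frac{\#R^*}{w\ell}.$$
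Monotonicity of $\Phi$ and (ii) give $-\theta\le\gamma\le\min(\alpha,\beta)$. By (i), (iii) and (11), the root has $\alpha,\beta\le\Lambda$ and $\mu\le\Lambda\eta^{-6}$.

By (ii), the mean of each of $\alpha,\beta,\gamma$ over the children of a square exceeds its value on that square by at most $M\theta$. The mean of $\mu$ over the children is at most $\mu(R)$; call the difference the *defect* of $R$.

We shall have $\delta\le\min(\varepsilon',1/(3M))$, and we put $\theta=\delta/(GM)$. Call a square *calm* if

- its values of $\alpha$ and $\beta$ are at most $\kappa$;
- on every child, each of $\alpha,\beta,\gamma$ is within $\delta$ of its value on the square;
- its defect is at most $\delta$.

Let $\xi_g=\max(0,\kappa+1-\alpha(R_g))$. By convexity, $\mathbb E(\xi_{g+1}\mid R_g)\ge\xi_g-M\theta$. Expanding the square gives
$$\sum_{g<G}\mathbb E(\xi_{g+1}-\xi_g)^2\le\mathbb E\xi_G^2+2(\kappa+2)GM\theta\le C .$$
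The same holds with $\beta$ or $\gamma$ in place of $\alpha$. The expected defects sum to at most $\Lambda\eta^{-6}$. So for some $g<G$, the three expected squared increments and the expected defect add up to at most $C\eta^{-6}/G$.

Also $\alpha(R_g)$ and $\beta(R_g)$ have mean at most $2\Lambda$, so each exceeds $\kappa$ with probability at most $1/100$. By Markov's inequality, once $G$ is large enough,
$$P(R_g\text{ is not calm})\le\frac2{100}+\frac{CM}{G\eta^6\delta^2}\le\frac3{100}. \tag{12}$$

**Step 4: a calm square has $\gamma\le\varepsilon'$.** Let $R$ be calm, with lower left corner $(p,q)$ and side $Mw$. We may assume $\alpha,\beta\ge\varepsilon'$. For $0\le c,d\le M$ write
$$\Psi(c,d)=\frac{\Phi(p+cw,q+dw)}w,\qquad T(c,d)=\frac{\tau(a_{p+cw},b_{q+dw})}{w\ell}.$$

Consider the increments $\Psi(c+1,d)-\Psi(c,d)$. By (ii), raising $d$ by any amount increases them by at most $\theta$. At $d=\sigma(c)$ they are at least $\alpha-\delta$. At $d=0$ their mean over $c$ is $\alpha$. Hence they are at most $\alpha+3M\delta$ everywhere, and
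$$|\Psi(c+1,d)-\Psi(c,d)-\alpha|\le3M\delta\qquad\text{for }d\le\sigma(c). \tag{13}$$
The vertical increments satisfy the same statements, with $\beta$ in place of $\alpha$ and the condition $c\le\sigma^{-1}(d)$.

By (G1) and (G2), moving one endpoint of a cylinder changes $\tau$ by at most $\Lambda(|\Delta F|/2+\Lambda)$. So $T$ changes by at most $C$ between adjacent grid points.

Choose $i,j$ by (10). The corresponding block of $\sigma$ begins at some position $o$. Put $P_l=(o+il,o+jl)$ for $0\le l\le K$. For $l<K$ these points are lower left corners of children. Choose $C_0\ge1$, depending only on $\Lambda$, so that $C_0n$ bounds the change of $T$ both from $P_l$ to $P_{l+1}$ and between adjacent grid points.

There is an index $m$ such that, with $r=K-m$ and $\omega=C_0nr/\sqrt K$, we have $r\ge\sqrt K$ and one of the following:

- **(A)** $T(P_l)\ge T(P_m)-\omega$ for all $m\le l\le K$;
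- **(B)** $T(P_l)\le T(P_m)+\omega$ for all $m\le l\le K$.

Indeed, if the minimum or maximum of $T(P_l)$ is attained at an index at most $K-\sqrt K$, take that index. Otherwise the total oscillation is at most $C_0n\sqrt K$, and $m=0$ works. Note that $\omega\ge C_0n$.

Let $S\subset R$ be the rectangle with opposite corners $P_m$ and $P_K$. Its other corners are $P_+=(o+iK,o+jm)$ and $P_-=(o+im,o+jK)$. It contains exactly $r$ children, and its interior meets no other child. By calmness and (ii),
$$\Psi(P_+)+\Psi(P_-)-\Psi(P_m)-\Psi(P_K)\ge r\gamma-2M^2\delta .$$
By the construction of $\sigma$, (13) applies along the bottom side of $S$, and its vertical analogue applies along the left side. So
$$|\Psi(P_+)-\Psi(P_-)|\le r|i\alpha-j\beta|+6M^2\delta.$$
For both signs we conclude that
$$\Psi(P_\pm)-\frac{\Psi(P_m)+\Psi(P_K)}2\ge\frac r2\Big(\gamma-\frac{\varepsilon'}2\Big)-4M^2\delta. \tag{14}$$

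We now bound the left side from above for one sign. Let $[a,b]$ and $[a',b']$ be the cylinders of $P_m$ and $P_K$. Then $P_+$ corresponds to $[a',b]$ and $P_-$ to $[a,b']$. Put $t_*=\tau(a,b)$.

Assume (A). We apply (G3) to $[a',b]$, noting that $0\le t_*-\tau(a',b)\le Cnr\,w\ell$. Let $t$ be exceptional for $[a',b]$, with
$$\tau(a',b)\le t<t_*-2\omega w\ell .$$
Then some $k\in\mathcal J_\eta(f^tx)$ satisfies $u(t,b)<k<s(a',t)$. By (A), $t$ is smaller than both $\tau(a,b)$ and $\tau(a',b')$. Therefore
$$s(a,t)<u(t,b)<k<s(a',t)<u(t,b'),$$
so $(t,k)\in S^*$.

Again by (A), $t$ is smaller than the value of $\tau$ at the lower right corner of every child inside $S$. By (11), $(t,k)$ is not in the starred set of any such child. By Step 2 it is not in the starred set of any other child. The defect of $R$ is at most $\delta$, so there are at most $\delta Mw\ell$ such times $t$.

Thus $e\le(2\omega+M\delta)w\ell+2$ in (G3), and
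$$F(a',b)\le s(a',t_*)+u(t_*,b)+C(\eta nr+\omega+M\delta)w\ell .$$
By (G2), $u(t_*,b)\le F(a,b)/2+\Lambda$. Since $t_*\le\tau(a',b')+\omega w\ell$, (G1) and (G2) give $s(a',t_*)\le F(a',b')/2+C\omega w\ell$. Hence
$$\Psi(P_+)-\frac{\Psi(P_m)+\Psi(P_K)}2\le C(\eta nr+\omega+M\delta). \tag{15}$$

Assume (B), and use $[a,b']$ instead. An exceptional time with $t_*+2\omega w\ell<t<\tau(a,b')$ gives $k\in\mathcal J_\eta(f^tx)$ with
$$u(t,b)\le s(a,t)<k<u(t,b')\le s(a',t).$$
Again $(t,k)\in S^*$. Now $t$ exceeds the value of $\tau$ at the upper left corner of every child inside $S$, so (11) gives the same count. Moreover $s(a,t_*)\le F(a,b)/2+\Lambda$, and $t_*\ge\tau(a',b')-\omega w\ell$ gives $u(t_*,b')\le F(a',b')/2+C\omega w\ell$. This proves (15) with $P_-$ in place of $P_+$.

In either case (14) and (15) yield
$$\gamma\le\frac{\varepsilon'}2+C\Big(n\eta+\frac n{\sqrt K}+M^2\delta\Big).$$
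Choose $K$ large, and then $\eta$ and $\delta$ small, so that the right side is at most $\varepsilon'$. These choices precede the choice of $G$ in (12).

**Step 5: conclusion.** Condition on a calm $R_g$. The nonnegative variable $\gamma(R_G)+\theta$ has conditional mean at most $\varepsilon'+GM\theta+\theta\le3\varepsilon'$. So $\gamma(R_G)>\varepsilon$ with conditional probability at most $3/50$. With (12), this gives
$$P\big(\Pi(R_G)>\varepsilon\big)\le\frac3{100}+\frac3{50}<\frac1{10}.$$
Since $R_G$ is uniformly distributed on the $L$ unit squares of the graph of $\pi$, the theorem follows. ∎
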